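\documentclass[11pt]{report}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{^{\mathsf T}}

\title{How Much Commitment Does a Third-Generation\\ Gravitational-Wave Network Need?\\[2mm]
\large The Sharp Trade-Off Between Legal Strength, Funding Phases and Efficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\chapter{Ultimate Goals}

Third-generation (3G) gravitational-wave observatories, such as the Einstein Telescope and Cosmic Explorer, will do their best science as one network. Locating a source requires widely separated sites, so money spent at one site benefits the users of all. But the sites are paid for by different governments, civil works cannot be undone, and the data eventually become public. Each funding agency therefore has a reason to let the others build while holding back its own share.

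The governance report of the Gravitational Wave International Committee (GWIC) \cite{gwic} approached the organization of this network through a qualitative review of 18 infrastructures. Its main result is a short list of three legal forms, with a staged path towards them. The forms are a member company, an International Research Infrastructure Consortium (IRIC) based on revocable pledges, and a treaty-based Intergovernmental Organization (IGO). The report leaves the choice among them open.

The goal of this document is to replace the short list by a criterion, proved within an explicit model. A legal form is described by its \emph{bond}, the largest loss that it can impose on a defaulting member. Construction is funded in $T$ phases. We determine exactly which networks can be delivered with given bonds and a given $T$ (Theorem~\ref{th:exact}). We then show that some efficient network can always be delivered with arbitrarily small bonds, so that efficiency never requires a treaty (Theorem~\ref{th:core}).

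The main result, Theorem~\ref{th:main}, gives the sharp exchange rate between legal strength and staging. For smooth benefits and suitably fair cost shares, the least total bond that delivers an efficient network in $T$ phases is
\[
D\sim\frac{\pi^2}{2KT^2},
\]
where $K$ is an explicit curvature of the joint payoff. Equal installments need a bond of order $1/T$. If a loss $L=\theta D$ of joint payoff is tolerated, with $0\le\theta<1$, the least number of phases as $D\to0$ is
\[
T\sim\sqrt{\frac2K}\;\frac{\arccos\sqrt{L/D}}{\sqrt{D-L}},
\]
and the formula continues analytically to $\theta\geq 1$. No choice of network, division of the bond, or scheme of votes, messages and mediation does better. These laws hold for any number of asymmetric partners, and the contributions need not be interchangeable.

\chapter{Starting Points and Initial Conditions}

The idea that gradual payment can substitute for enforcement is well established. The closest earlier work is the following.

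\begin{itemize}
\item Marx and Matthews \cite{mm}, Gale \cite{gale} and Lockwood and Thomas \cite{lt} study irreversible contributions without sanctions. Pitchford and Snyder \cite{ps} use shrinking installments to overcome hold-up. With smooth benefits, such schemes rely on there being no known last round.

\item Matthews \cite{matthews} shows that an achievable profile must lie in the \emph{undercore}: no group may do better on its own with smaller contributions. For a subclass of games he proves a converse as the period length shrinks. Proposition~\ref{pr:excess} and condition (A3) below adapt his notion.

\item Sandholm and Lesser \cite{sl} split a two-party exchange into the largest safe pieces, allowing for a cost of defection. Martin and Schlag \cite{ms} show that splitting payments into finitely many, typically decreasing, pieces implements investment and public-good allocations in $\varepsilon$-subgame perfect equilibrium. This is the nearest precedent, and a bond plays the role of their $\varepsilon$. The recursion in Theorem~\ref{th:exact} is a many-partner form of the same device.

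\item Gerber and Wichardt \cite{gw} sustain public goods with deposits, and Chou and Geanakoplos \cite{cg} study the effect of a little commitment in finitely repeated games. Salizzoni et al.\ \cite{sal} recently obtained a folk theorem for finitely repeated games with accumulating refundable deposits. Here contributions are cumulative, and the question is how small the largest stake can be.

\item Elliott and Golub \cite{eg} characterize efficient and Lindahl outcomes through the Perron eigenvalue and eigenvector of a matrix of marginal benefits. We use that structure in Chapter~\ref{ch:role}. The slow passage of an iteration past a near-fixed point, which produces the square root in our law, is familiar from intermittency \cite{pm}.
\end{itemize}

To our knowledge, this literature contains neither the sharp constant above nor the optimal trade-off among bond, phases and loss. Those are the principal new claims of this document.

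\medskip
\noindent\textbf{The network.}
There are $n\ge2$ partners. Partner $i$ spends $y_i\in[0,\bar x_i]$ beyond its regional baseline, and $X=\prod_i[0,\bar x_i]$. Its payoff is
\[
u_i(y)=b_i(y)-y_i .
\]
The science benefit $b_i$ is upper semicontinuous and nondecreasing in every coordinate. It may jump when a site is completed, and it need not be concave. Vector inequalities are coordinatewise, and $\supp y=\{i:y_i>0\}$. We write $(\zeta,y_{-i})$ for $y$ with its $i$th coordinate replaced by $\zeta$. Payoffs are common knowledge.

\medskip
\noindent\textbf{The governance.}
A \emph{governance rule} with $T$ phases and bonds $d=(d_1,\dots,d_n)\ge0$ is any game with these three properties.
\begin{enumerate}
\item[(G1)] Cumulative spending follows a path $0=y(0)\le\dots\le y(T)$ in $X$. The increments within a phase are chosen simultaneously, and each partner knows its own past spending.
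\item[(G2)] A partner can always choose a zero increment.
\item[(G3)] Partner $i$ finally receives $u_i(y(T))-p_i$. The sanction $p_i\in[0,d_i]$ may depend on the whole history.
\end{enumerate}
The rule may otherwise use messages, votes, mediators, randomization and restrictions on who spends when. It \emph{delivers} $x\in X$ if it has a Nash equilibrium, possibly mixed, with $y(T)=x$ almost surely. Let $T(x,d)$ be the least number of phases in any rule with bonds $d$ that delivers $x$, and set it to $\infty$ if there is none.

The bond includes enforceable damages, forfeitable advances and the value of privileges that can be withdrawn. We represent the three legal forms as follows. An IGO can enforce the whole share, so $d_i\ge x_i$. A company can enforce a limited amount. An IRIC has $d_i=0$, apart from privileges such as access to data during a proprietary period.

\chapter{Impact of Funding Constraints and Network Requirements}

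An organization with limited bonds faces four challenges, which we take in logical order.

\subsection*{Challenge 1: Finding the shortest safe schedule}

Fix a target $x$ and bonds $d$. For $y\in X$ with $y\le x$, define
\begin{equation}\label{eq:phi}
\Phi_i(y)=\min\{\zeta\in[0,\bar x_i]:\ u_i(\zeta,y_{-i})\le u_i(x)+d_i\}.
\end{equation}
This is the least that partner $i$ must already have spent before the others can safely advance to $y$.

The value $\zeta=x_i$ satisfies the inequality, so the set is nonempty and $\Phi(y)\le x$. Monotonicity of $b_i$ gives
\begin{equation}\label{eq:lip}
u_i(\zeta,y_{-i})\le u_i(\zeta',y_{-i})+(\zeta'-\zeta)\qquad\text{for }\zeta\le\zeta',
\end{equation}
so the infimum is attained. The map $\Phi$ is nondecreasing. Hence the sequence
\[
y^0=x,\qquad y^{j+1}=\Phi(y^j)
\]
is nonincreasing. It runs backwards from completion.

\begin{theorem}\label{th:exact}
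$T(x,d)=\min\{j:y^j=0\}$. When this is finite, it is attained in a pure subgame perfect equilibrium in which no sanction is paid.
\end{theorem}

\begin{proof}
Suppose that a rule delivers $x$ in $T$ phases. We show by induction that $y(T-j)\ge y^j$ almost surely. This holds for $j=0$. Assume it for some $j<T$ and put $t=T-j$.

Suppose that the event $A=\{y_i(t-1)<y_i^{j+1}\}$ has positive probability. Let partner $i$ follow its equilibrium strategy, except that on $A$ it spends nothing from phase $t$ onwards. By (G1), the others still reach at least $y^j_{-i}$ in phase $t$, and they never go back. On $A$, partner $i$ therefore receives at least
\[
u_i(y_i(t-1),y^j_{-i})-d_i>u_i(x),
\]
where the inequality follows from \eqref{eq:phi}. Its equilibrium payoff is at most $u_i(x)$, and nothing changes outside $A$. The deviation is profitable, a contradiction. This completes the induction, and $j=T$ gives $y^T=0$.

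Conversely, let $0=a^0\le\dots\le a^T=x$ be any schedule satisfying
\begin{equation}\label{eq:ic}
u_i(a_i^{t-1},a^t_{-i})\le u_i(x)+d_i\qquad\text{for all }i\text{ and }1\le t\le T.
\end{equation}
Consider the following \emph{milestone rule}. In phase $t$, each partner either delivers its whole installment $a_i^t-a_i^{t-1}$ or defaults and delivers nothing. A defaulter forfeits its bond, and the works close at the end of that phase. If the others always deliver, then delivering throughout gives $u_i(x)$. Defaulting in any phase gives no more, by \eqref{eq:ic}. Delivery is thus a subgame perfect equilibrium. If $y^T=0$, the schedule $a^t=y^{T-t}$ satisfies \eqref{eq:ic}.
\end{proof}

The milestone rule gives the central management two powers: to accept only complete installments, and to close the works. Neither is needed under the usual free-riding condition
\[
\text{(F)}\qquad\text{each $u_i$ is nonincreasing in $y_i$.}
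\]
Indeed, allow arbitrary increments, and sanction the first partners to depart from the schedule. Let everyone spend nothing after a departure. By (F), this continuation is an equilibrium, and a departure in phase $t$ yields at most $u_i(a_i^{t-1},a_{-i}^t)-d_i\le u_i(x)$.

With $d_i=\varepsilon$, the same two arguments apply to the game without sanctions. Under (F), $T(x,d)$ is therefore also the least number of rounds in which $x$ is the outcome of a pure $\varepsilon$-subgame perfect equilibrium.

\subsection*{Challenge 2: Recognizing cost shares that staging cannot rescue}

The following estimate is used three times.

\begin{lemma}\label{le:descent}
Let $\tau_i>0$ for $i\in\supp x$. Suppose that for every $j\ge j_0$ with $y^j\neq0$, some $i\in\supp y^j$ satisfies $u_i(y^j)\le u_i(x)+d_i-\tau_i$. Then
\[
T(x,d)\le j_0+\sum_{i\in\supp x}\lceil x_i/\tau_i\rceil .
\]
\end{lemma}

\begin{proof}
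For such a partner, \eqref{eq:lip} gives $y_i^{j+1}\le\max(y_i^j-\tau_i,0)$. No coordinate ever increases, so partner $i$ can play this role at most $\lceil x_i/\tau_i\rceil$ times. Now apply Theorem~\ref{th:exact}.
\end{proof}

For $x\ne0$, define the \emph{excess}
\[
E(x)=\sup_{0\ne y\le x}\ \min_{i\in\supp y}\,[u_i(y)-u_i(x)]\ \ge0 .
\]
It measures how much a group could gain per member by building a smaller network alone.

\begin{proposition}\label{pr:excess}
Let every bond equal $\delta$. If $\delta>E(x)$, then $T(x,d)\le\sum_i\lceil x_i/(\delta-E(x))\rceil$. If $\delta<E(x)$ and \emph{(F)} holds, then $T(x,d)=\infty$.
\end{proposition}

\begin{proof}
The first claim is Lemma~\ref{le:descent} with $\tau_i=\delta-E(x)$. For the second, choose $0\ne y\le x$ with $u_i(y)>u_i(x)+\delta$ on $\supp y$. Suppose $y\le y^j$. For $i\in\supp y$ and $\zeta\le y_i$, condition (F) gives
\[
u_i(\zeta,y^j_{-i})\ge u_i(y)>u_i(x)+\delta .
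\]
Thus $y\le y^{j+1}$. By induction the sequence never reaches zero.
\end{proof}

\subsection*{Challenge 3: Finding an efficient network that needs no treaty}

A network is \emph{efficient} if no other network raises one partner's payoff without lowering another's.

\begin{theorem}\label{th:core}
For any benefits as above, there is an efficient network $x$ with $u_i(x)\ge u_i(0)$ for all $i$ and the following property. For every $\varphi>0$, bonds $d_i=\varphi x_i$ deliver $x$ in at most $n\lceil1/\varphi\rceil$ phases.
\end{theorem}

\begin{proof}
We first find a point of the core. This is an existence statement of the classical type \cite{scarf}, and monotonicity permits a short direct argument.

Say that $(S,y)$ \emph{blocks} $\alpha\in\mathbb R^n$ if $S$ is a nonempty set of partners, $\supp y\subseteq S$, and $u_i(y)>\alpha_i$ for all $i\in S$. The unblocked vectors form a closed set. It is nonempty because payoffs are bounded, and its members satisfy $\alpha_i\ge u_i(0)$. Choose an unblocked $\alpha$ that minimizes $\sum_i\alpha_i$.

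Lowering $\alpha_i$ by any positive amount gives a blocked vector. The blocking set must contain $i$, since otherwise it would block $\alpha$. Let the amount tend to zero and pass to a subsequence. Compactness and upper semicontinuity give a set $S_i\ni i$ and a point $z^i$ with $\supp z^i\subseteq S_i$ and $u_l(z^i)\ge\alpha_l$ for all $l\in S_i$.

Let $z$ be the coordinatewise maximum of $z^1,\dots,z^n$. For each $l$ there is an $i$ with $z^i_l=z_l$ and $l\in S_i$: take any maximizing $i$ if $z_l>0$, and take $i=l$ otherwise. Then $u_l(z)\ge u_l(z^i)\ge\alpha_l$.

The set $\{y:u(y)\ge\alpha\}$ is therefore nonempty and compact. Let $x$ maximize $\sum_iu_i$ on it. Then $x$ is efficient and $u(x)$ is unblocked. In particular, every $y\ne0$ has some $i\in\supp y$ with $u_i(y)\le u_i(x)$. Apply Lemma~\ref{le:descent} with $\tau_i=d_i$.
\end{proof}

\subsection*{Challenge 4: Sites that give no science until they are complete}

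Suppose that three partners each host a site of cost $1$, and that each receives $\beta_m$ when $m$ sites are complete. Assume $0<\beta_3-\beta_2<1$, so that a host would rather use the other two sites than pay for its own. Assume also $\beta_3-1\ge\beta_0$, so that the network is worthwhile.

For $x=(1,1,1)$ and $d=0$, formula \eqref{eq:phi} gives
\[
y^1_i=1-(\beta_3-\beta_2),\qquad y^2=0 .
\]
Exactly two phases are needed, and no bond. Each site stops short of completion by $\beta_3-\beta_2$ until all three have reached that point. The jump in benefit then enforces the last payment, as in \cite{mm}. This solution is unavailable when benefits vary smoothly, as they do with arm length or sensitivity. That case is the subject of the next chapter.

\chapter{The Role of Governance in Delivering an Efficient Network}\label{ch:role}

Let $x^*$ be an interior point of $X$ that maximizes a joint payoff $W=\sum_i\lambda_iu_i$, with all $\lambda_i>0$. Such a network is efficient. We make three assumptions.

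\begin{enumerate}
\item[(A1)] \emph{Smooth, connected benefits.} The $b_i$ are continuous on $X$ and $C^2$ near $x^*$. The matrix $J_{il}=\partial_lu_i(x^*)$ is irreducible.
\item[(A2)] \emph{Withholding is tempting.} $u_i(\zeta,x^*_{-i})>u_i(x^*)$ for all $i$ and all $0\le\zeta<x_i^*$.
\item[(A3)] \emph{Fair shares.} $u_i(0)<u_i(x^*)$ for all $i$. Every $y\le x^*$ other than $0$ and $x^*$ has some $i\in\supp y$ with $u_i(y)<u_i(x^*)$.
\end{enumerate}

Under (A2), zero bonds give $\Phi(x^*)=x^*$. No finite number of phases then delivers $x^*$.

Given (A1), a sufficient condition for (A3) is
\begin{equation}\label{eq:ray}
u_i(sx^*)<u_i(x^*)\qquad\text{for all $i$ and }0\le s<1 .
\end{equation}
To see this, take $y$ as in (A3) and put $s=\max_l y_l/x_l^*$. If $s<1$, a maximizing index $i$ has $u_i(y)\le u_i(sx^*)<u_i(x^*)$. If $s=1$, irreducibility gives $i,l$ with $y_i=x_i^*$, $y_l<x_l^*$ and $J_{il}>0$, so again $u_i(y)<u_i(x^*)$. Condition \eqref{eq:ray} holds for strictly concave payoffs at Lindahl shares, that is, when $Jx^*=0$ \cite{eg}.

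The off-diagonal entries of $J$ are nonnegative, and $\lambda\tr J=0$. By irreducibility, the net marginal costs $c_i=-J_{ii}$ are positive. Apply the Perron--Frobenius theorem to $J$ plus a large multiple of the identity. It shows that $\ker J$ is spanned by a positive vector $v$ and that the range of $J$ is $\lambda^\perp$. Normalize $v$ and define the curvature $K$ and the total bond $D$ by
\[
\sum_i\lambda_ic_iv_i=1,\qquad H=-\nabla^2W(x^*),\qquad K=v\tr Hv,\qquad D=\sum_i\lambda_id_i .
\]
Finally, put
\[
\Psi(\theta)=\int_0^\infty\frac{dr}{1+2\sqrt\theta\,r+r^2}=
\begin{cases}
\arccos\sqrt\theta\,/\sqrt{1-\theta},&0\le\theta<1,\\
1,&\theta=1,\\
\operatorname{arcosh}\sqrt\theta\,/\sqrt{\theta-1},&\theta>1 .
\end{cases}
\]

\begin{theorem}\label{th:main}
Assume \emph{(A1)--(A3)} and $K>0$. The following hold as $D\downarrow0$, uniformly over all divisions $d\ge0$ of the total bond.
\begin{enumerate}
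\item[(a)] $\displaystyle T(x^*,d)=(1+o(1))\frac{\pi}{\sqrt{2KD}}$.

Consequently, the least total bond that delivers $x^*$ in $T$ phases is $(1+o(1))\,\pi^2/(2KT^2)$ as $T\to\infty$.
\item[(b)] Suppose also that $H$ is positive definite and that $x^*$ is the only maximizer of $W$. Then for each fixed $\theta\ge0$,
\[
\min\{T(x,d):\ W(x)\ge W(x^*)-\theta D\}=(1+o(1))\,\Psi(\theta)\sqrt{\frac2{KD}} .
\]
\end{enumerate}
\end{theorem}

The division of the bond does not matter to leading order, so a single partner may carry all of it. By contrast, equal installments under the milestone rule require a bond from everyone. Their last phase in \eqref{eq:ic} forces $d_i\ge(1+o(1))c_ix_i^*/T$.

The proof traps the sequence $y^j$ between two curves, on each of which the recursion becomes one-dimensional.

\subsection*{The comparison curves}

Fix $R>0$ and consider targets $x=x^*+k$ with $|k|\le R\sqrt D$. Write $H_i=\nabla^2u_i(x^*)$ and $C=\operatorname{diag}(c_i)$. For $s\ge0$, define
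\[
r_i(s)=d_i+s\,v\tr H_ik-\tfrac12s^2\,v\tr H_iv ,
\]
\[
f(s)=\lambda\tr r(s)=D+\mu s+\tfrac12Ks^2,\qquad\text{where }\mu=-v\tr Hk .
\]
Since $\lambda\tr Cv=1$, the columns of $I-Cv\lambda\tr$ lie in $\lambda^\perp$. Hence there is a matrix $P$ with
\begin{equation}\label{eq:P}
JP=I-Cv\lambda\tr .
\end{equation}
Adding a multiple of the positive matrix $v\lambda\tr$ to $P$ preserves \eqref{eq:P}. We may therefore fix a solution $P_+$ with nonnegative entries and a solution $P_-$ with nonpositive entries. Set
\[
\gamma^\pm(s)=x-sv+P_\pm r(s).
\]
Since $r(0)=d\ge0$, we have $\gamma^-(0)\le x\le\gamma^+(0)$.

\begin{lemma}\label{le:taylor}
Let $\gamma$ be either curve, let $\nu=s^2+D$, and let $0\le\Delta\le M\nu$ for a fixed $M$. As $\nu\to0$, uniformly in $k$, $d$ and $\Delta$,
\begin{equation}\label{eq:key}
u_i\bigl(\gamma_i(s+\Delta),\gamma_{-i}(s)\bigr)-u_i(x)-d_i=c_iv_i\bigl(\Delta-f(s)\bigr)+o(\nu).
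\end{equation}
\end{lemma}

\begin{proof}
We have $0\le d_i\le D/\lambda_i$ and $k=O(\sqrt\nu)$. Thus $r(s)=O(\nu)$ and $r(s+\Delta)-r(s)=O(\nu^{3/2})$. The first argument of $u_i$ in \eqref{eq:key} is therefore $x+h$, where
\[
h=-sv+P_\pm r(s)-\Delta v_ie_i+o(\nu)
\]
and $e_i$ is the $i$th unit vector. Expanding both $u_i(x+h)$ and $u_i(x)$ about $x^*$ gives
\[
u_i(x+h)-u_i(x)=(Jh)_i+k\tr H_ih+\tfrac12h\tr H_ih+o(\nu).
\]
By $Jv=0$ and \eqref{eq:P},
\[
(Jh)_i=r_i(s)-c_iv_if(s)+c_iv_i\Delta+o(\nu).
\]
Since $h=-sv+O(\nu)$, the two quadratic terms sum to
\[
-s\,v\tr H_ik+\tfrac12s^2v\tr H_iv+o(\nu)=d_i-r_i(s)+o(\nu).
\]
Adding the last two displays proves \eqref{eq:key}.
\end{proof}

\subsection*{Counting the phases}

\begin{lemma}\label{le:count}
Fix $R>0$ and $\vartheta\ge0$, and put $\mathcal I=\Psi(\vartheta)\sqrt{2/(KD)}$. As $D\downarrow0$, uniformly in $d$ and in $|k|\le R\sqrt D$:
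\begin{enumerate}
\item[(i)] if $\mu\le\sqrt{2K\vartheta D}$, then $T(x,d)\ge(1-o(1))\,\mathcal I$;
\item[(ii)] if $\mu\ge\sqrt{2K\vartheta D}$, then $T(x,d)\le(1+o(1))\,\mathcal I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let
\[
G(s)=D+\sqrt{2K\vartheta D}\,s+\tfrac12Ks^2 .
\]
This function is increasing for $s\ge0$ and lies between two fixed positive multiples of $\nu$. The substitution $s=\sqrt{2D/K}\,r$ shows that $\int_0^\infty ds/G(s)=\mathcal I$. In case (i) we have $f\le G$, and in case (ii) we have $f\ge G$.

\emph{Choice of constants.} Choose a closed cube $Q$ of half-width $a$ about $x^*$, inside the interior of $X$, on which $\partial_iu_i<0$ for all $i$. By (A2), continuity and compactness, there is a neighborhood $U\subset Q$ of $x^*$ such that, for all small $D$,
\begin{equation}\label{eq:far}
u_i(\zeta,y_{-i})>u_i(x)+d_i\qquad\text{whenever }y\in U\text{ and }0\le\zeta\le x_i^*-a .
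\end{equation}
Fix $\omega\in(0,1)$. Choose $s_*>0$ so small that the following hold for all sufficiently small $D$.
\begin{itemize}
\item For $s\le s_*$ and $0\le\Delta\le2G(s)$, the error in \eqref{eq:key} has absolute value less than $\omega c_iv_iG(s)$. Also $2G(s)\le s_*$.
\item For $s\le2s_*$, we have $\gamma^\pm(s)\in U$ and $G'(s)\le\omega$.
\item For $s_*\le s\le2s_*$, we have $\gamma^+(s)\le x^*-\tfrac12s_*v$.
\end{itemize}
The last requirement can be met because $\gamma^+(s)=x^*-sv+O(s^2+\sqrt D)$.

\emph{Proof of (i).} Put $s_0=0$ and $s_{j+1}=s_j+(1+\omega)G(s_j)$. Let $m$ be the first index with $s_m>s_*$, so that $s_m\le2s_*$. We claim that $y^j\ge\gamma^-(s_j)$ for $j\le m$. This holds for $j=0$.

For $j<m$, the right side of \eqref{eq:key} is positive at $s=s_j$ and $\Delta=s_{j+1}-s_j$. Hence
\[
u_i\bigl(\zeta,\gamma^-_{-i}(s_j)\bigr)>u_i(x)+d_i
\]
at $\zeta=\gamma_i^-(s_{j+1})$. The inequality extends to all smaller $\zeta$, first by $\partial_iu_i<0$ on $Q$ and then by \eqref{eq:far}. By the inductive hypothesis it remains true when $\gamma^-_{-i}(s_j)$ is replaced by $y^j_{-i}$. Thus $y^{j+1}\ge\gamma^-(s_{j+1})$, which proves the claim.

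In particular $y^m\ne0$, so $T(x,d)>m$ by Theorem~\ref{th:exact}. Since $G$ is increasing, $\int_{s_j}^{s_{j+1}}ds/G\le1+\omega$. Therefore
\[
(1+\omega)\,T(x,d)\ge\int_0^{s_*}\frac{ds}{G(s)}\ge\mathcal I-\frac2{Ks_*}.
\]
Let $D\to0$, so that $\mathcal I\to\infty$, and then let $\omega\to0$.

\emph{Proof of (ii).} Now put $s_0=0$ and $s_{j+1}=s_j+(1-\omega)G(s_j)$, and define $m$ as before. For $j<m$, the right side of \eqref{eq:key} is negative. If $y^j\le\gamma^+(s_j)$, then
\[
u_i\bigl(\gamma_i^+(s_{j+1}),y^j_{-i}\bigr)\le u_i\bigl(\gamma_i^+(s_{j+1}),\gamma^+_{-i}(s_j)\bigr)<u_i(x)+d_i ,
\]
so $y^{j+1}\le\gamma^+(s_{j+1})$. By induction, $y^m$ and all later terms lie in the compact set
\[
Z=\{y\in X:\ y\le x^*-\tfrac12s_*v\}.
\]
The bound $G'\le\omega$ gives $G(s_{j+1})\le(1+\omega)G(s_j)$. Hence $\int_{s_j}^{s_{j+1}}ds/G\ge(1-\omega)/(1+\omega)$, and
\[
m\le\frac{1+\omega}{1-\omega}\,\mathcal I .
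\]

It remains to cross $Z$. There is a $\tau>0$ such that every nonzero $y\in Z$ has some $i\in\supp y$ with $u_i(y)\le u_i(x^*)-2\tau$. If not, take a convergent sequence of counterexamples with $\tau\to0$ and a common support $S$. Its limit $y\in Z$ has $\supp y\subseteq S$ and $u_i(y)\ge u_i(x^*)$ for all $i\in S$. This contradicts (A3), whether or not $y=0$.

For small $D$ we have $u_i(x)\ge u_i(x^*)-\tau$ for all $i$. Lemma~\ref{le:descent} now gives
\[
T(x,d)\le m+\sum_i\lceil\bar x_i/\tau\rceil .
\]
The sum does not depend on $D$. Let $D\to0$ and then $\omega\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For (a), apply both parts of Lemma~\ref{le:count} with $k=0$ and $\vartheta=0$, and use $\Psi(0)=\pi/2$. The estimate is uniform in $d$, and zero bonds never suffice. Inverting it gives the statement about the least bond.

For the lower bound in (b), suppose $W(x)\ge W(x^*)-\theta D$. Uniqueness of the maximizer and compactness give $x\to x^*$ uniformly as $D\to0$. Since $H$ is positive definite, $|k|=O(\sqrt D)$ and $k\tr Hk\le2\theta D+o(D)$. For any $\vartheta>\theta$ and small $D$, the Cauchy--Schwarz inequality gives
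\[
\mu\le\sqrt{K\,k\tr Hk}\le\sqrt{2K\vartheta D}.
\]
Apply Lemma~\ref{le:count}(i), and let $\vartheta\downarrow\theta$ using the continuity of $\Psi$.

For the upper bound, the case $\theta=0$ is (a). If $\theta>0$, take $0<\vartheta<\theta$ and $k=-\sqrt{2\vartheta D/K}\,v$. Then $\mu=\sqrt{2K\vartheta D}$, and the loss is $\vartheta D+o(D)\le\theta D$. Apply Lemma~\ref{le:count}(ii), and let $\vartheta\uparrow\theta$.
\end{proof}

\subsection*{Application to a common construction fund}

Let $b_i(y)=g_i(\sum_ly_l)$, where $g_i$ is $C^2$ with $0<g_i'<1$ and $g_i''<0$. Suppose that the efficient budget $B>0$ solves $\sum_ig_i'(B)=1$. Give partner $i$ the Lindahl share $\sigma_i=g_i'(B)$, and assume $\sigma_iB<\bar x_i$. Conditions (F), (A1), (A2) and \eqref{eq:ray} then hold with $\lambda_i=1$.

Here $J_{il}=\sigma_i-\delta_{il}$, so $c_i=1-\sigma_i$ and $v=\sigma/(1-\sum_i\sigma_i^2)$. Theorem~\ref{th:main}(a) gives the least total bond
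\[
D\sim\frac{\pi^2\,\bigl(1-\sum_i\sigma_i^2\bigr)^2}{2\,\bigl|\sum_ig_i''(B)\bigr|\;T^2}.
\]
For a given total benefit curve, concentrating the shares in fewer partners reduces the commitment needed.

\subsection*{Application to three triangulating sites}

Suppose that three sites measure arrival times with independent Gaussian errors of inverse variances $q_1,q_2,q_3$, as in timing triangulation \cite{fair}. For a source outside the plane of the sites, the Fisher matrix for the reference time and two sky angles has determinant proportional to $q_1q_2q_3$. Eliminating the reference time divides this determinant by $q_1+q_2+q_3$. The localization area is thus proportional to $\sqrt{(q_1+q_2+q_3)/(q_1q_2q_3)}$.

As an illustration, let $q_i\propto Y_i^2$, where $Y_i$ is total spending at site $i$. Let every partner value the logarithm of the inverse area. With a suitable unit of money and up to a constant,
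\[
u_i=\tfrac12\sum_l\ln Y_l-\tfrac14\ln\sum_lY_l^2-Y_i .
\]
When the other sites are both at $Y$, partner $i$'s marginal payoff at $Y_i=\zeta$ is
\[
\frac{Y^2}{\zeta(\zeta^2+2Y^2)}-1 ,
\]
which decreases in $\zeta$. Independent regions are therefore in equilibrium at $Y_i=1/3$. We take this as the baseline and let $Y_i=\frac13+y_i\in[\frac13,2]$.

Take $\lambda_i=1$. For a fixed mean $Y$ of the three budgets, $W$ is largest only when they are equal. In that case $u_i=\ln Y-Y$ up to a constant. Hence the unique optimum is $Y_i=1$, and \eqref{eq:ray} holds. The optimum has one ninth of the baseline localization area. Moreover,
\[
u_i(\tfrac13,1,1)-u_i(1,1,1)=\tfrac23-\tfrac14\ln\tfrac{19}3\approx0.205 ,
\]
where the partner's own budget is written first. Together with concavity in $Y_i$, this gives (A2). It also shows that funding in one phase needs a bond of about $20.5\%$ of a site's cost from each partner.

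Differentiation gives $c_i=\frac23$, $v_i=\frac12$ and $H=2I-\frac13\mathbf 1\mathbf 1\tr$, which is positive definite. Thus $K=\frac34$, and with equal bonds the least bond per partner is asymptotic to $2\pi^2/(9T^2)$.

For small $T$, one should use \eqref{eq:ic} directly. Consider a phase that takes all sites from $Y'$ to $Y\le1$. By concavity in $Y_i$ and the inequality $\ln Y-Y+1\le-\frac12(1-Y)^2$, condition \eqref{eq:ic} holds if
\begin{equation}\label{eq:check}
(Y-Y')\Bigl(1-\frac1{3Y}\Bigr)\le d_i+\tfrac12(1-Y)^2 .
\end{equation}
The following schedule starts at $1/3$ and satisfies \eqref{eq:check} with $d_i=0.03$.

\begin{center}
\begin{tabular}{lccccccc}
\toprule
Phase&1&2&3&4&5&6&7\\
\midrule
$Y$&0.570&0.705&0.793&0.857&0.910&0.955&1\\
Left side, rounded up&0.0983&0.0712&0.0511&0.0392&0.0336&0.0293&0.03\\
Right side, rounded down&0.1224&0.0735&0.0514&0.0402&0.0340&0.0310&0.03\\
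\bottomrule
\end{tabular}
\end{center}

Seven milestones thus reduce the bond from $20.5\%$ of a site's cost to at most $3\%$. Annual milestones of this kind would fit the six to eight years of construction anticipated in \cite{gwic}.

\chapter{Recommended End Point}

Within the model, the choice among the three forms of \cite{gwic} is now determined. Given a network $x$ and a practical number $T$ of phases, a form is adequate exactly when its bonds give $\Phi^T(x)=0$.

\begin{enumerate}
\item \textbf{A member company} suffices for some efficient network whenever it can enforce a positive fraction of each share and has enough phases (Theorem~\ref{th:core}). Under the assumptions of Theorem~\ref{th:main}, the total bond falls as $\pi^2/(2KT^2)$. It is enough to bind one member.

\item \textbf{An IRIC} with no sanctions can deliver a network whose benefits jump at completion, provided that it can enforce a common completion gate (Challenge 4). It cannot deliver an efficient network satisfying (A2) in any finite number of phases. A proprietary data period can repair this, because its value to the members counts towards the bond.

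\item \textbf{An IGO} is never required for efficiency alone. Its strength is useful when few phases are available, or when the agreed shares have a large excess $E(x)$. Under (F), no amount of staging brings a common bond below that excess (Proposition~\ref{pr:excess}).
\end{enumerate}

These conclusions give a specific task to each period of the path proposed in \cite{gwic}.

\begin{enumerate}
\item \textbf{Transitional period.} Estimate how each partner values each site, and agree on shares with no excess.
\item \textbf{Interim company.} Establish the bonds that the agencies can accept, and iterate \eqref{eq:phi}. If too many phases are needed, raise the bonds or reduce the scope along $v$. By Theorem~\ref{th:main}(b), accepting a loss equal to the total bond multiplies the number of phases by $2/\pi$ asymptotically.
\item \textbf{Construction.} Release funds at common milestones that follow the computed schedule. Give the central management the authority to close the works after a default.
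\end{enumerate}

The key advantage of this program is that it needs no more legal strength than any other rule satisfying (G1)--(G3) with the same target and number of phases.

Its scope is limited in several ways. Representing a legal form by its bond is a modeling choice, and the benefit functions in the applications are illustrations rather than estimates. Payoffs are known, milestones are perfectly verified, and time is not discounted. Noisy monitoring can undermine gradual cooperation \cite{gueron}. The schedules also assume that the partners found the organization unanimously and do not renegotiate a closure, so the separate problem of who joins \cite{do} is not addressed. Finally, the lower bounds allow random paths but concern the sure delivery of a chosen network. They do not cover lotteries over different final networks.

\begin{thebibliography}{99}
\bibitem{gwic} S. Katsanevas, G. Sanders et al., Report of the GWIC 3G Governance Models Subcommittee (2021), arXiv:2111.06989.
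\bibitem{mm} L. M. Marx and S. A. Matthews, Dynamic voluntary contribution to a public project, \emph{Rev. Econ. Stud.} 67 (2000) 327.
\bibitem{gale} D. Gale, Monotone games with positive spillovers, \emph{Games Econ. Behav.} 37 (2001) 295.
\bibitem{lt} B. Lockwood and J. P. Thomas, Gradualism and irreversibility, \emph{Rev. Econ. Stud.} 69 (2002) 339.
\bibitem{ps} R. Pitchford and C. M. Snyder, A solution to the hold-up problem involving gradual investment, \emph{J. Econ. Theory} 114 (2004) 88.
\bibitem{matthews} S. A. Matthews, Achievable outcomes of dynamic contribution games, \emph{Theor. Econ.} 8 (2013) 365.
\bibitem{sl} T. Sandholm and V. Lesser, Equilibrium analysis of the possibilities of unenforced exchange in multiagent systems, \emph{Proc. IJCAI} (1995).
\bibitem{ms} S. Martin and K. H. Schlag, Split it up to create incentives: investment, public goods and crossing the river, \emph{J. Econ. Theory} 189 (2020).
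\bibitem{gw} A. Gerber and P. C. Wichardt, Providing public goods in the absence of strong institutions, \emph{J. Public Econ.} 93 (2009) 429.
\bibitem{cg} C. Chou and J. Geanakoplos, The power of commitment, Cowles Foundation Discussion Paper (1988).
\bibitem{sal} G. Salizzoni, D. Mergoni Cecchelli, E. Plumb, M. Kamgarpour and G. Ashkenazi-Golan, Refundable deposits: how to restore cooperation in finitely repeated games (2026), arXiv:2608.27536.
\bibitem{eg} M. Elliott and B. Golub, A network approach to public goods, \emph{J. Polit. Econ.} 127 (2019) 730.
\bibitem{pm} Y. Pomeau and P. Manneville, Intermittent transition to turbulence in dissipative dynamical systems, \emph{Commun. Math. Phys.} 74 (1980) 189.
\bibitem{scarf} H. E. Scarf, The core of an $N$ person game, \emph{Econometrica} 35 (1967) 50.
\bibitem{fair} S. Fairhurst, Triangulation of gravitational wave sources with a network of detectors, \emph{New J. Phys.} 11 (2009) 123006.
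\bibitem{gueron} Y. Gu\'eron, Failure of gradualism under imperfect monitoring, \emph{J. Econ. Theory} 157 (2015) 128.
\bibitem{do} A. Dixit and M. Olson, Does voluntary participation undermine the Coase theorem?, \emph{J. Public Econ.} 76 (2000) 309.
\end{thebibliography}

\end{document}
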